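\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exal}{Exal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}

\title{Bundles on non-proper schemes: representability via duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Fix a field $k$ and a proper $k$-scheme $X$ of pure dimension $d$ with
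Serre's property $S_2$. For a $k$-scheme $T$ put $X_T = X \times_k T$.
Call an open subset $U \subset X_T$ \textit{big} if
$\dim (X_t \setminus U) \leq d-3$ for all $t \in T$, where
$\dim \emptyset = -\infty$. Equivalently, the points outside $U$ have
codimension at least 3 in their fibers. Let $G$ be an affine group scheme of
finite type over $k$. Principal bundles are taken in the fppf topology.

\bigskip
\noindent
\textbf{Definition.} An object of the groupoid $F_G(T)$ is a pair $(E,U)$
consisting of a big open $U \subset X_T$ and a principal $G$-bundle $E$ on it.
Morphisms from $(E_1,U_1)$ to $(E_2,U_2)$ are isomorphisms of $E_1$ with $E_2$
over big open subsets of $U_1 \cap U_2$, two of them being identified if they
agree on a smaller big open subset.

\bigskip
\noindent
Big open subsets are stable under base change, so $F_G$ is fibered in
groupoids over $k$-schemes. For $T = \Spec A$ we write $X_A$ and $F_G(A)$.

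\begin{theorem}
\label{main}
The groupoid $F_G$ is an algebraic stack locally of finite type over $k$.
Its diagonal is affine, and in particular separated and quasi-compact.
\end{theorem}
For irreducible $X$, reductive $G$ and noetherian test schemes, this
was conjectured by Drinfeld and proved by Baranovsky \cite{B2}, building on
\cite{B1}. We know of no other proof. Our purpose is to give a short one,
which uses no result of these two papers.

Like \cite{B2}, we check Artin's axioms for vector bundles and then reduce the
structure group. The difficulty is that $U$ is not proper over the base, so the
usual finiteness and base change theorems do not apply to it. In \cite{B2} this
is overcome separately for each axiom. Deformations require depth estimates and
the finiteness theorem of SGA~2. The obstruction module is built from
the cotangent complex and the Atiyah class. Constructibility rests on
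a long generic freeness argument for local cohomology, and the diagonal on
Chow's lemma and a theorem of Watts.

We replace all of this by one observation: \textit{in degrees $0$ and $1$,
Serre duality holds on a big open subset}. If $A$ is noetherian and $V$ is a
vector bundle on a big open subset $U$ of the Cohen--Macaulay locus $X_A^\circ$
defined below, then for all $A$-modules $M$
\begin{equation}
\label{intro}
H^i(U, V \otimes_A M) = \Ext^{i-d}_A\big(R\Gamma(X_A, N), M\big), \qquad i = 0,1,
\end{equation}
where $N$ is \textit{any} coherent extension to $X_A$ of the Serre dual of $V$.
The right hand side involves only the proper scheme $X_A$. In Section 2 we prove
a local form of \eqref{intro}. Sections 3--7 deduce the axioms for
$F = F_{GL(r)}$ and describe its diagonal, and Section 8 treats general $G$.

Several ingredients are borrowed. Duality on an open subset in terms of coherent
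extensions goes back to Deligne's appendix to \cite{RD}. We use Artin's
criterion \cite{Ar} in the form due to Hall \cite{Ha}, who introduced coherent
functors for this purpose. The routine arguments of Sections 3 and 4 and the
passage to general $G$ are modelled on \cite{B2}. Effectiveness, which
\cite{B2} quotes from \cite{B1}, is proved in full in Section 6. The noetherian
argument there is that of \cite{B1} and [EGA $0_{\textrm{III}}$, 13.7.7],
written without spectral sequences, as is done for inverse systems of sheaves
in \cite{St}.

\section{Duality and local cohomology.}

The Cohen--Macaulay locus $X^\circ \subset X$ is open, and by $S_2$ it contains
all points of codimension $\leq 2$. Thus $X^\circ_T$ is big, and intersecting
with it does not change $F_G$. \textit{From now on, big open subsets are
required to lie in $X^\circ_T$.}

\begin{lemma}
\label{big}
(i) For an open $U \subset X^\circ_T$, the points $t$ with
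$\dim(X_t \setminus U) \leq d-3$ form an open subset of $T$.

(ii) Each big open subset of $X_A$ contains a quasi-compact big open subset.

(iii) If $A = \varinjlim A_\alpha$ is a filtered limit, each quasi-compact big
open subset of $X_A$ is the preimage of one in some $X_{A_\alpha}$.
\end{lemma}
\textit{Proof.} Part (i) is semicontinuity of fiber dimension for the proper map
$X_T \setminus U \to T$, cf. [EGA IV, 13.1.5]. In (ii), every fiber of $U$ lies
in a quasi-compact open subset of $U$; by (i) and quasi-compactness of $\Spec A$,
a finite union of these is big. In (iii), the subset comes from a quasi-compact
open in some $X^\circ_{A_\alpha}$. The closed subset of $\Spec A_\alpha$ over which
the latter is not big has empty preimage in $\Spec A$, hence in some
$\Spec A_\beta$. $\square$

\bigskip
\noindent
We recall what is needed from Grothendieck duality, cf. Chapter V of \cite{RD} and
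Sections 4.4, 4.9 of \cite{Li}. Let $K = \pi^! k[-d]$ be the shifted dualizing
complex of $\pi: X \to \Spec k$. Its restriction to $X^\circ$ is a coherent sheaf
$\omega$, and $R\sHom(\omega,\omega) = \Oo_{X^\circ}$.
For a noetherian $k$-algebra $A$ and an arbitrary $A$-module $M$, regard
$K_M = K \otimes_k M$ as a complex on $X_A$ and $\omega_M = \omega \otimes_k M$ as a
sheaf on $X_A^\circ$. If $V$ is a vector bundle on an open subset of $X_A$, put
$V_M = V \otimes_A M$.

The projection $f: X_A \to \Spec A$ is a flat base change of $\pi$, so
$f^! M = K_M[d]$. Hence for coherent $N$ on $X_A$, functorially in $M$,
\begin{equation}
\label{dual}
\Ext^i_{X_A}(N, K_M) = \Ext^{i-d}_A\big(R\Gamma(X_A,N), M\big).
\end{equation}
Over an affine open $\Spec R \subset X^\circ$ we have
$\Ext^i_{R \otimes A}(\omega_A,\omega_M) = \Ext^i_R(\omega,\omega) \otimes_k M$.
Therefore on $X^\circ_A$
\begin{equation}
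\label{homothety}
R\sHom(\omega_A, \omega_M) = \Oo_M.
\end{equation}

\begin{prop}
\label{key}
Let $A$ be noetherian, $j: U \to X_A$ the embedding of a big open subset, and $V$ a
vector bundle on $U$. Let $N$ be a coherent sheaf on $X_A$ extending
$V^\vee \otimes \omega_A$. For every $A$-module $M$, restriction to $U$ gives a morphism
$$
R\sHom(N, K_M) \to Rj_* V_M,
$$
functorial in $M$, whose cone has no cohomology sheaves in degrees $\leq 1$.
\end{prop}
\textit{Proof.} Consider the local cohomology triangle
$C \to K_M \to Rj_* j^* K_M$. By adjunction and \eqref{homothety},
$R\sHom(N,-)$ sends its third term to $Rj_* V_M$. The cone in question is thus
$R\sHom(N,C)[1]$, and it is enough to show that $\Hh^i(C) = 0$ for $i < 3$.

The complex $C$ is bounded below, and its cohomology sheaves are quasi-coherent
and vanish on $U$. If $C \neq 0$, take the least $i$ with $\Hh^i(C) \neq 0$
and a nonzero coherent subsheaf $L \subset \Hh^i(C)$. Since $j^*L = 0$,
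$$
0 \neq \Hom(L, \Hh^i(C)) = \Ext^i(L, C) = \Ext^i(L, K_M)
= \Ext_A^{i-d}\big(R\Gamma(X_A,L), M\big).
$$
The support of $L$ is proper over $A$ with fibers of dimension $\leq d-3$, so
$R\Gamma(X_A,L)$ lies in degrees $\leq d-3$, cf. [EGA III, 4.2.2]. This forces
$d - i \leq d-3$, that is, $i \geq 3$. $\square$

\bigskip
\noindent
Following \cite{Ha}, a functor from $A$-modules to abelian groups is
\textit{coherent} if it has the form
$M \mapsto \Coker[\Hom_A(Q_2,M) \to \Hom_A(Q_1,M)]$ for a homomorphism
$Q_1 \to Q_2$.

\begin{cor}
\label{finite}
For $A$, $U$ and $V$ as in the proposition:

(i) the sheaves $j_*V$ and $R^1j_*V$ are coherent;

(ii) the functors $M \mapsto H^i(U,V_M)$ are coherent for $i = 0,1$, and
$H^0(U,V_M) = \Hom_A(Q,M)$ for a finitely generated $A$-module $Q$;

(iii) every class $c \in H^2(U, V_{M_0})$, where $M_0$ is any $A$-module, lies in
$O(M_0)$ for some coherent subfunctor $O$ of $M \mapsto H^2(U,V_M)$.
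\end{cor}
\textit{Proof.} Choose any $N$ as above. The sheaves in (i) are
$\mathcal{E}xt^i(N,K_A)$ for $i=0,1$. By properness, $R\Gamma(X_A,N)[d]$ is
represented by a complex $P$ of finite free $A$-modules in degrees $\leq 0$.
The proposition and \eqref{dual} show that
\begin{equation}
\label{complex}
H^i \Hom_A(P,M) = \Ext^i(N,K_M) \to H^i(U,V_M)
\end{equation}
is bijective for $i = 0,1$ and injective for $i=2$. The left hand side is the
coherent functor attached to $\Coker(P^{-i-1} \to P^{-i}) \to P^{-i+1}$.
This proves (ii), with $Q = H^0(P)$.

For (iii) we only have to choose $N$ so that $c$ is in the image of \eqref{complex}.
Represent $K_{M_0}$ by a bounded below complex $I$ of quasi-coherent injective
$\Oo_{X_A}$-modules and put $Z = \Ker(I^2 \to I^3)$. The class
$c \in \Ext^2_U(j^*N, j^*K_{M_0})$ is given by a map $j^*N \to j^*Z$. Its graph extends
to a coherent subsheaf $N' \subset N \oplus Z$, cf. [EGA I, 9.4.7]. Then $N'$ is
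another extension of $V^\vee \otimes \omega_A$, and the projection $N' \to Z$ defines
a class in $\Ext^2(N',K_{M_0})$ restricting to $c$. $\square$

\begin{cor}
\label{hartogs}
Let $T$ be any $k$-scheme and $\iota: W \to U$ an inclusion of big open subsets
of $X_T$.

(i) We have $\iota_* \Oo_W = \Oo_U$. Hence a section over $W$ of an affine morphism
$Y \to U$ extends uniquely to $U$.

(ii) If $T = \Spec A$ and $W$ is quasi-compact, then $R^1\iota_* \iota^* V_M = 0$ for
every vector bundle $V$ on $U$ and every $A$-module $M$.
\end{cor}
\textit{Proof.} First let $T = \Spec A$ and let $W$ be quasi-compact. We claim that
$\iota_*\iota^*\Oo_M = \Oo_M$ and $R^1\iota_*\iota^*\Oo_M = 0$. We may take $U = X^\circ_A$.
By Lemma \ref{big}(iii), $W$ comes from a finitely generated subalgebra
$A_0 \subset A$. The claim can be checked after direct image under the affine map
$X_A^\circ \to X^\circ_{A_0}$, so we may assume that $A$ is noetherian. It then follows from
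Proposition \ref{key} for the trivial line bundle on $W$ and $N = \Hh^0(K_A)$, since
$R\sHom(N,K_M)$ restricts to $\Oo_M$ on $X_A^\circ$ by \eqref{homothety}.

This gives (ii), which is local on $U$. The equality in (i) is local on $T$, and follows
by comparing both $W$ and $U$ with a quasi-compact big open subset of $W$. Finally,
sections of $Y = \Spec_U \mathcal{A}$ over $W$ are the same as algebra homomorphisms
$\mathcal{A} \to \iota_*\Oo_W$. $\square$

\bigskip
\noindent
\textbf{Remark.} By \eqref{complex}, $H^i(U,V_M) = H^i(P^\vee \otimes_A M)$ for $i=0,1$,
where $P^\vee$ is a complex of finite free modules. So the compatibility of these
groups with \'etale localization, completion and generic base change, needed for
Artin's original criterion and studied in Section 5.2 of \cite{B2}, is also
immediate. We will not use it.

\section{Descent and locally finite presentation.}

The scheme of isomorphisms between two $G$-bundles on $U$ is affine over $U$. So by
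Corollary \ref{hartogs}(i), \textit{morphisms $(E_1,U) \to (E_2,U)$ in $F_G(T)$ are
just isomorphisms of bundles over the whole of $U$.} We use this without further
comment.

\begin{prop}
\label{stack}
The groupoid $F_G$ is a stack for the fppf topology. For a filtered limit of
$k$-algebras, $\varinjlim F(A_\alpha) \to F(\varinjlim A_\alpha)$ is an equivalence.
\end{prop}
\textit{Proof.} Morphisms form a sheaf, because isomorphisms of bundles do. Let
$\{T_a \to T\}$ be a covering, and $(E_a,U_a) \in F_G(T_a)$ objects with a descent datum.
The gluing isomorphisms are defined on the whole of the big open subsets
$U_a \times_{X_T} U_b$, and satisfy the cocycle condition on the triple products. The
union $U \subset X_T$ of the images of the $U_a$ is open and big, and $\{U_a \to U\}$ is
an fppf covering. Hence the $E_a$ descend to $U$.

For the second assertion, parts (ii) and (iii) of Lemma \ref{big} let us work on a
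quasi-compact big open subset defined over some $A_\alpha$. There vector bundles and
their isomorphisms commute with the limit by [EGA IV, 8.5.2 and 8.5.5]. $\square$

\section{Affine pushouts.}

Let $A' \to A$ be a surjection of $k$-algebras with nilpotent kernel. For an open
$U \subset X_A$, denote by $U' \subset X_{A'}$ the open subscheme with the same points.
A \textit{lift} of a bundle, or of an object of $F(A)$, is one over $A'$ together with
an identification of its restriction with the given one. The next lemma says that
a lift never requires shrinking $U$.

\begin{lemma}
\label{lift}
For $\xi = (E,U) \in F(A)$, the groupoid of lifts of $E$ to $U'$ is equivalent to the
groupoid of lifts of $\xi$ to $F(A')$.
\end{lemma}
\textit{Proof.} The obvious functor is fully faithful. To see that it is essentially
surjective we may assume by induction that $M = \Ker(A' \to A)$ has square zero.
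A lift of $\xi$ is represented by a bundle $E'$ on $W'$, where $\iota: W \to U$ is a
quasi-compact big open subset and $E'$ lifts $\iota^*E$. Apply $\iota_*$ to
$$
0 \to \iota^*E_M \to E' \to \iota^*E \to 0.
$$
By Corollary \ref{hartogs} we get a surjection $\iota_*E' \to E$. Locally on $U$, lift a
basis of $E$ to $\iota_*E'$. Since $M$ is nilpotent, the lifted sections form a basis of
$E'$. They therefore identify $\iota_*E'$ with $\iota_*\Oo_{W'}^r = \Oo_{U'}^r$. So
$\iota_*E'$ is a vector bundle on $U'$ which lifts $E$ and extends $E'$. $\square$

\begin{prop}
\label{push}
Let $B \to A$ be any homomorphism of $k$-algebras and $B' = B \times_A A'$. Then
$F(B') \to F(B) \times_{F(A)} F(A')$ is an equivalence.
\end{prop}
\textit{Proof.} It suffices to compare the fibers of the two sides over each
$(E,U) \in F(B)$. Let $U' \subset X_{B'}$ be the thickening of $U$. By Lemma \ref{lift}
these fibers are the lifts of $E$ to $U'$ and the lifts of $E \otimes_B A$ to
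$U' \otimes_{B'} A'$. For an affine open $\Spec R \subset U'$, flatness over $B'$ gives
$$
R = (R \otimes_{B'} B) \times_{R \otimes_{B'} A} (R \otimes_{B'} A').
$$
The assertion is now Milnor patching, cf. \S 2 of \cite{M}: for a fiber product of rings
along a surjection, finite projective modules form the fiber product of the
corresponding categories. $\square$

\section{Automorphisms, deformations, obstructions.}

Let $A$ be of finite type over $k$ and $\xi = (E,U) \in F(A)$. For an $A$-module $M$,
let $\Exal_k(A,M)$ be the group of square zero extensions of the $k$-algebra $A$ by $M$.
Denote by $\Def_\xi(M)$ the set of isomorphism classes of lifts of $\xi$ to $A \oplus M$,
and by $\Aut_\xi(M)$ the automorphism group of the trivial lift.

\begin{prop}
\label{obs}
The functors $\Aut_\xi$ and $\Def_\xi$ are coherent. There are a coherent functor $O$
and a natural transformation $o: \Exal_k(A,-) \to O$ such that $\xi$ lifts to an
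extension $A'$ if and only if $o(A') = 0$.
\end{prop}
\textit{Proof.} By Lemma \ref{lift} we are deforming a vector bundle on the fixed
scheme $U$. Put $V = \mathcal{E}nd(E)$. The usual computation with transition matrices
gives $\Aut_\xi(M) = H^0(U,V_M)$ and $\Def_\xi(M) = H^1(U,V_M)$, which are coherent by
Corollary \ref{finite}(ii). It also gives a class $o(A') \in H^2(U,V_M)$, measuring the
failure of the cocycle condition for lifted transition matrices. This class is
compatible with morphisms of extensions, and vanishes exactly when $E$ lifts to $U'$.

Write $A = R/J$ with $R$ a polynomial ring over $k$. By Corollary \ref{finite}(iii)
there is a coherent subfunctor $O(M) \subset H^2(U,V_M)$ with $o(R/J^2) \in O(J/J^2)$.
Every extension $A'$ receives a morphism of extensions from $R/J^2$, and $o(A')$ is the
image of $o(R/J^2)$ under the induced map $J/J^2 \to M$. Hence $o(A') \in O(M)$.
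$\square$

\section{Effectiveness}

\begin{prop}
\label{eff}
Let $(A,\m,\kappa)$ be a complete noetherian local $k$-algebra and $A_n = A/\m^{n+1}$.
Then $F(A) \to \varprojlim F(A_n)$ is an equivalence.
\end{prop}
\textit{Proof.} For two bundles $E_1$, $E_2$ on a big open $U \subset X_A$,
Corollary \ref{finite}(ii) with $V = \sHom(E_1,E_2)$ gives
$$
H^0(U,V) = \Hom_A(Q,A) = \varprojlim \Hom_A(Q,A_n) = \varprojlim H^0(U,V_{A_n}).
$$
Applying this to isomorphisms and to their inverses, we see that the functor is fully
faithful.

Now take an object of $\varprojlim F(A_n)$. By Lemma \ref{lift} it is given by compatible
bundles $E_n$ on the thickenings of a single big open subset $j: U_0 \to X_\kappa$. We
will extend them to compatible coherent sheaves on the $X_{A_n}$.

\medskip
\noindent
\textit{Step 1.} Put $S_n = \m^n/\m^{n+1}$ and $S = \bigoplus S_n$. Let $D_n = j_*E_n$,
$D_{-1} = 0$ and $\Hh^i = R^ij_*E_0$. The kernel of $E_n \to E_{n-1}$ is
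$E_0 \otimes_\kappa S_n$, so there are exact sequences
\begin{equation}
\label{seq}
0 \to \Hh^0 \otimes_\kappa S_n \to D_n \to D_{n-1} \stackrel{\delta_n}{\longrightarrow}
\Hh^1 \otimes_\kappa S_n.
\end{equation}
By Corollary \ref{finite}(i), $\Hh^0$ and $\Hh^1$ are coherent, hence so are all $D_n$.
Multiplication by $a \in \m^p$ defines maps $E_n \to E_{n+p}$. These induce a morphism
from the $n$-th sequence \eqref{seq} to the $(n+p)$-th, given on the outer terms by the
class of $a$ in $S_p$.

Since $\Oo_{X_\kappa} \otimes_\kappa S$ is noetherian and generated in degree one, any
quasi-coherent graded submodule $\bigoplus L_n$ of $\Hh^i \otimes_\kappa S$, $i=0,1$,
satisfies $L_n = S_{n-c}L_c$ for some $c$ and all $n \geq c$. We use this twice.

\medskip
\noindent
\textit{Step 2.} The images of the $\delta_n$ form a graded submodule of
$\Hh^1 \otimes_\kappa S$; choose $c$ accordingly. For $n \geq c$, each section of
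$D_{n-1}$ is then locally of the form $s + \sum a_l s_l$, where $s$ lifts to $D_n$,
$a_l \in \m^{n-c}$ and $s_l \in D_{c-1}$. The terms $a_ls_l$ vanish in $D_m$ if $n > m+c$,
so for such $n$ the sheaves $D_n$ and $D_{n-1}$ have the same image in $D_m$. Let
$D'_m \subset D_m$ be this stable image. It is coherent, it restricts to $E_m$ on $U_0$,
and the maps $D'_{m+1} \to D'_m$ are surjective.

\medskip
\noindent
\textit{Step 3.} By this surjectivity, $a \in \m^p$ maps $D'_n$ into $\m^pD'_{n+p}$. Hence
the kernels $L_n$ of $D'_n \to D'_{n-1}$ form a graded submodule of
$\Hh^0 \otimes_\kappa S$, and for some $e$ and all $n \geq e$
$$
L_n = S_{n-e}L_e \subset \m^{n-e}D'_n.
$$
It follows that the surjection $D'_n \otimes_A A_m \to D'_{n-1} \otimes_A A_m$ is bijective
for $n > m+e$. Let $N_m$ be the stable value of $D'_n \otimes_A A_m$. Then
$N_{m+1} \otimes_A A_m = N_m$ and $j^*N_m = E_m$.

\medskip
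\noindent
\textit{Step 4.} By Grothendieck's existence theorem [EGA III, 5.1.4] the system $(N_m)$
comes from a coherent sheaf $N$ on the proper scheme $X_A$. At a point $x \in U_0$, lift a
basis of $E_0$ to a surjection $\Oo_{X_A,x}^r \to N_x$. It is bijective modulo every power
of $\m$, hence bijective by Krull's theorem. So the open subset $U \subset X^\circ_A$ where
$N$ is locally free of rank $r$ contains $U_0$. As $A$ is local, $U$ is big by
Lemma \ref{big}(i). The object $(N|_U,U)$ induces the given system. $\square$

\section{Properties of the diagonal}

Let $A$ be noetherian and $U \subset X_A$ big. For a $U$-scheme $Y$, let $\Sec(Y)$ be the
functor sending an $A$-algebra $B$ to the set of sections of $Y_B \to U_B$.

\begin{lemma}
\label{sec}
Let $V \to V'$ be a morphism of $U$-schemes between the total spaces of two vector
bundles, and let $Y \subset V$ be the preimage of a section of $V'$. Then $\Sec(Y)$ is an
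affine scheme of finite type over $A$.
\end{lemma}
\textit{Proof.} By Corollary \ref{finite}(ii),
$\Sec(V)(B) = H^0(U, V \otimes_A B) = \Hom_A(Q,B)$, so $\Sec(V) = \Spec \Sym_A Q$.
The same applies to $V'$, and $\Sec(Y) = \Sec(V) \times_{\Sec(V')} \Spec A$. $\square$

\begin{prop}
\label{diag}
The diagonal of $F$ is affine.
\end{prop}
\textit{Proof.} By Proposition \ref{stack} it suffices to consider two objects $(E_1,U)$,
$(E_2,U)$ over a noetherian ring. Their functor of isomorphisms is $\Sec(Y)$, where $Y$ is
the preimage of the identity under the composition map
$\sHom(E_1,E_2) \oplus \sHom(E_2,E_1) \to \mathcal{E}nd(E_1)$. $\square$

\section{Representability of principal bundles.}

We use the following form of Artin's criterion. It is the case of Theorem A in \cite{Ha}
in which the base is a field and the obstruction theory has one step.

\begin{theorem}
\label{artin}
A category $\mathcal{X}$ fibered in groupoids over $k$-schemes is an algebraic stack,
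locally of finite type over $k$, if the following conditions hold.

(1) $\mathcal{X}$ is a stack for the \'etale topology.

(2) $\varinjlim \mathcal{X}(A_\alpha) \simeq \mathcal{X}(\varinjlim A_\alpha)$ for filtered
limits of $k$-algebras.

(3) $\mathcal{X}(B \times_A A') \simeq \mathcal{X}(B) \times_{\mathcal{X}(A)} \mathcal{X}(A')$
whenever $A' \to A$ is surjective with nilpotent kernel.

(4) $\mathcal{X}(A) \simeq \varprojlim \mathcal{X}(A/\m^n)$ for complete noetherian local
$k$-algebras $(A,\m)$ with residue field finite over $k$.

(5) For $A$ of finite type over $k$ and $\xi \in \mathcal{X}(A)$, the functors $\Aut_\xi$
and $\Def_\xi$ are coherent.

(6) For such $\xi$ there is a natural transformation from $\Exal_k(A,-)$ to a coherent
functor, whose kernel consists exactly of the extensions to which $\xi$ lifts.
\end{theorem}
\textit{Proof of Theorem \ref{main}.} For $G = GL(r)$, conditions (1) and (2) are
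Proposition \ref{stack}, (3) is Proposition \ref{push}, (4) is Proposition \ref{eff}, and
(5) and (6) are Proposition \ref{obs}. The diagonal is affine by Proposition \ref{diag}.
The theorem therefore also holds for $H = GL(r) \times GL(1)$, since
$F_H = F_{GL(r)} \times F_{GL(1)}$.

For general $G$ we use a standard embedding with quasi-affine quotient, cf. Chapters 4
and 7 of \cite{Mi} for the facts on algebraic groups. Embed $G$ in $GL(r)$. By Chevalley's
theorem, $G$ is the scheme-theoretic stabilizer of a line $kw$ in a finite dimensional
representation $W$ of $GL(r)$. Let $\chi$ be the character of $G$ on this line, and let the
factor $GL(1)$ of $H$ act on $W$ by scalars. Then $g \mapsto (g,\chi(g)^{-1})$ identifies $G$
with the stabilizer of $w$ in $H$, and $H/G$ with the orbit $Y = Hw$, which is open in its
closure $\overline{Y}$. The ideal of $\overline{Y}$ is generated by a finite dimensional
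$H$-submodule of $k[W]$. So $\overline{Y}$ is the zero fiber of an equivariant polynomial map
from $W$ to another representation.

Let $(E,U) \in F_H(A)$ with $A$ noetherian, and let $Y_E \subset \overline{Y}_E$ be the
associated fiber bundles. By Lemma \ref{sec}, $\Sec(\overline{Y}_E)$ is affine of finite type
over $A$. A $B$-point of $F_G \times_{F_H} \Spec A$ is a reduction of $E$ to $G$, that is, a
section of $Y_E$, over a big open subset of $U_B$, up to shrinking. By
Corollary \ref{hartogs}(i), this is the same as a section $s$ of $\overline{Y}_E$ over all of
$U_B$ such that $s^{-1}(Y_E)$ is big. By Lemma \ref{big}(i), applied to the universal section,
this condition defines an open subscheme of $\Sec(\overline{Y}_E)$.

Every object of $F_H$ over an affine scheme comes from a noetherian ring, by
Proposition \ref{stack}. Thus $F_G \to F_H$ is representable by schemes, separated and of
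finite presentation. Pulling back a smooth atlas of $F_H$, we conclude that the stack $F_G$ is
algebraic and locally of finite type over $k$. Its diagonal is the closed immersion
$F_G \to F_G \times_{F_H} F_G$ followed by a base change of the diagonal of $F_H$, and so it
is affine. $\square$

\bigskip
\noindent
\textbf{Remark.} The number 3 enters the argument through Proposition \ref{key}. If complements
of codimension 2 are allowed, the same proof only shows that the cone vanishes in degrees
$\leq 0$. One keeps the statements about $H^0$ and loses those about $H^1$. This agrees with
the failure of the theorem in codimension 2, explained in Section 8 of \cite{B2}.

\begin{thebibliography}{EGA}

\bibitem[Ar]{Ar} M. Artin, Versal deformations and algebraic stacks,
\textit{Invent. Math.} \textbf{27} (1974), 165--189.

\bibitem[B1]{B1} V. Baranovsky, Algebraization of bundles on non-proper schemes,
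\textit{Trans. Amer. Math. Soc.} \textbf{362} (2010), 427--439.

\bibitem[B2]{B2} V. Baranovsky, Bundles on non-proper schemes: representability,
\textit{Selecta Math. (N.S.)} \textbf{16} (2010). Section numbers refer to arXiv:0810.0091.

\bibitem[EGA]{EGA} A. Grothendieck and J. Dieudonn\'e, \'El\'ements de g\'eom\'etrie
alg\'ebrique I, III, IV, \textit{Publ. Math. IH\'ES} (1960--1967).

\bibitem[Ha]{Ha} J. Hall, Openness of versality via coherent functors,
\textit{J. Reine Angew. Math.} \textbf{722} (2017), 137--182; arXiv:1206.4182.

\bibitem[Li]{Li} J. Lipman, Notes on derived functors and Grothendieck duality, in
\textit{Lecture Notes in Math.} \textbf{1960}, Springer, 2009, 1--259.

\bibitem[Mi]{Mi} J. S. Milne, \textit{Algebraic Groups}, Cambridge University Press, 2017.

\bibitem[M]{M} J. Milnor, \textit{Introduction to Algebraic K-Theory},
Ann. of Math. Studies \textbf{72}, Princeton University Press, 1971.

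\bibitem[RD]{RD} R. Hartshorne, \textit{Residues and Duality}, with an appendix by P. Deligne,
Lecture Notes in Math. \textbf{20}, Springer, 1966.

\bibitem[St]{St} The Stacks Project, chapter \textit{Cohomology of Sheaves}, sections on inverse
systems and cohomology.

\end{thebibliography}

\end{document}
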